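\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The parabolic Anderson model in a dynamic random environment:\\
a pathwise approach to the quenched Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial u/\partial t=\kappa\Delta u+\xi u$ on
$\Z^d\times[0,\infty)$, with $\xi$ a stationary and possibly unbounded random
field. Erhard, den Hollander and Maillard showed, under space-time mixing
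conditions, that the quenched Lyapunov exponent of $u$ is finite. We give a short
proof of this theorem. By summing a geometric series we show that, along all paths
simultaneously, the high values of $\xi$ contribute at most a small multiple of
the length of the path plus one integrable random variable.

We also give short proofs of their other three theorems on the exponent:
(1) it does not depend on the initial condition; (2) it is continuous at
$\kappa=0$; (3) it is not Lipschitz at $\kappa=0$. Exponential moments are never
used, (1) needs no type-II mixing, and (3) needs no mixing at all. For fields that
are unbounded in both directions, the mixing conditions have to be imposed on a
majorant such as $\xi^+$. An example shows that finiteness fails otherwise.
\end{abstract}


\section{Introduction and main results}
\label{S1}

The model is recalled in Section~\ref{S1.1} and earlier work in
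Section~\ref{S1.2}. The theorems are stated in Section~\ref{S1.3} and are compared
with their original versions in Section~\ref{S1.4}.

\subsection{The parabolic Anderson model}
\label{S1.1}

We consider the equation
\begin{equation}
\label{pam}
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\xi(x,t)u(x,t),
\qquad u(x,0)=u_0(x),\qquad x\in\Z^d,\ t\ge0,
\end{equation}
with $\kappa\in[0,\infty)$ and $\Delta f(x)=\sum_{\|y-x\|=1}[f(y)-f(x)]$. We write
$\|\cdot\|$ for the $l_1$-norm, both in space and in space-time. Our standing
assumptions are:
\begin{itemize}
\item[$\blacktriangleright$] $u_0$ is non-negative, bounded and not identically
zero.
\item[$\blacktriangleright$] $\xi$ is a jointly measurable field on a complete
probability space, stationary in space and time and ergodic in time, with
$\E|\xi(0,0)|<\infty$.
\end{itemize}
We normalize $\E\xi(0,0)=0$ and extend $\xi$ to negative times by stationarity.

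Let $X^\kappa$ be the random walk with generator $\kappa\Delta$, started from $x$
under $P_x$. By $u$ we always mean the Feynman-Kac solution, so that
\begin{equation}
\label{FK}
u(0,t)=E_0\Big(e^{\int_0^t\xi(\Phi(s),s)\,ds}\,u_0(\Phi(0))\Big),
\qquad \Phi(s)=X^\kappa(t-s).
\end{equation}
For a field $q$ and $s\le t$, put
\[
g^q\big((x,s),(y,t)\big)=\log E_y\Big(e^{\int_s^t q(X^\kappa(t-s'),s')\,ds'}\,
\one\{X^\kappa(t-s)=x\}\Big).
\]
The Markov property makes $g^q$ superadditive:
$g^q(w,w')+g^q(w',w'')\le g^q(w,w'')$. Keeping the walk at rest gives
\begin{equation}
\label{rest}
g^\xi\big((0,s),(0,t)\big)\ge\int_s^t\xi(0,s')\,ds'-2d\kappa(t-s).
\end{equation}
Kingman's ergodic theorem \cite{K73} therefore applies (see
\cite[Section 2.1]{GdHM}), and yields the \emph{quenched Lyapunov exponent} for
$u_0=\delta_0$:
\begin{equation}
\label{lyap}
\lambda_0(\kappa)=\lim_{t\to\infty}\frac1t\,g^\xi\big((0,0),(0,t)\big)
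=\sup_{T>0}\frac1T\,\E\,g^\xi\big((0,0),(0,T)\big)\in[-2d\kappa,\infty]
\qquad\text{a.s.}
\end{equation}
Note that $\lambda_0(0)=0$. The ergodic theorems of Kingman and Birkhoff are the
only outside results that we need.

\subsection{Main targets and related literature}
\label{S1.2}

Our targets are the four theorems on $\lambda_0$ of Erhard, den Hollander and
Maillard \cite{EdHM}. The central one is finiteness, whose proof enters their
proofs of the other three.

\medskip\noindent
$\bullet$ {\bf Finiteness.}
Kesten and Sidoravicius \cite{KS} treated a Poisson field of independent random
walks by a multiscale argument. This was extended to general mixing fields in
\cite[Section 3]{EdHM}, and the only later treatment that we know, \cite{EdHM2},
follows the same scheme. One confines the walk to a box of size $t\log t$, removes
the scales beyond $\eps\log t$, and sets up a recursion for the number of bad
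blocks that a path can cross. The terms of the recursion are estimated by a second
coarse-graining, an enumeration of coarse paths and a binomial deviation bound,
separately for each time and each number of jumps.

We keep one idea from \cite{KS,EdHM}: a high value of the field is charged to a
good block that contains a bad block of the previous scale. The rest is replaced
by one first moment computation, in which neither the time horizon nor the walk
appears. The device of summing
$\exp\{\text{number of points}-\eps\times\text{length}\}$ over tuples of points is
taken from Gou\'er\'e and Marchand \cite[Lemma 2.1]{GM}, who used it for greedy
paths in a Poisson process. See also Martin \cite{M} and Baslingker, Spivak and
Vir\'ag \cite{BSV}. These papers deal with independent weights. Our observation is
that the device needs only upper bounds on joint probabilities, which is what the
mixing condition of \cite{EdHM} supplies.

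\medskip\noindent
$\bullet$ {\bf Initial condition.}
For bounded $\xi$, Drewitz, G\"artner, Ram\'irez and Sun \cite{DGRS} proved a shape
theorem for paths issued from a fixed space-time point. In \eqref{FK} both ends of
the path move with $t$. This is handled in \cite[Section 4]{EdHM} by a further
block construction, under a further mixing condition. We use instead that the
times at which Kingman's limit is already accurate have positive density. This
idea is standard in stochastic homogenization, where it is attributed to Varadhan
(see Armstrong and Tran \cite{AT}).

\medskip\noindent
$\bullet$ {\bf Dependence on $\kappa$.}
For continuity at $0$ we compare with paths that rest for long periods, as is done
in \cite[Section 5]{EdHM}. For the failure of the Lipschitz property we let the
walk choose the better of two sites, as do G\"artner, den Hollander and Maillard
\cite[Theorem 1.2(iii)]{GdHM}, but we apply this strategy to a single period and
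take the expectation of the logarithm.

\subsection{Main results}
\label{S1.3}

\subsubsection{Definitions: Space-time blocks and mixing}

The blocks are those of \cite{EdHM}. Fix real numbers $A\ge2$ and $C\ge0$, and
$b,c\in\N$. For $R\in\N$ and an index $v=(x,k)\in\Z^d\times\N_0$, let
\[
\tilde B_R(v)=\Big(\Z^d\cap\prod_{j=1}^d\big[(x(j)-1-b)A^R,(x(j)+1+b)A^R\big)\Big)
\times\big[(k-c)A^R,(k+1)A^R\big).
\]
The \emph{$R$-block} $B_R(v)$ is given by the same formula with $b=c=0$. Put
$Q_R(y)=y+[0,A^R)^d\cap\Z^d$.

\begin{definition}{\rm\bf[Heavy, bad and marked]}
Let $\zeta$ be a field. A point $(y,s)\in\Z^d\times[0,\infty)$ is $R$-heavy when
$\sum_{z\in Q_R(y)}\zeta(z,s)>CA^{Rd}$. The block $B_R(v)$ is bad when
$Q_R(y)\times\{s\}\subseteq\tilde B_R(v)$ for some $R$-heavy $(y,s)$, and is good
otherwise. The index $v$ is $R$-marked when $B_{R+1}(v)$ is good and contains a
bad $R$-block.
\end{definition}

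Given $a_1,a_2\in\N$, we call $(x,k)$ and $(x',k')$ \emph{equivalent} when
$x\equiv x'$ mod $a_1$ and $k\equiv k'$ mod $a_2$.

\begin{definition}{\rm\bf[Mixing]}
\label{mix}
The field $\xi$ is mixing from above when there are a stationary field $\zeta$,
with $\zeta$ and $\zeta-\xi$ both bounded from below, and constants
$A,C,b,c,a_1,a_2,K$, such that $\zeta$ has the following two properties for all
large $R$.\\
{\rm(M1)} For all $n\in\N$ and all distinct equivalent indices $v_0,\dots,v_n$,
\[
\P(v_0,\dots,v_n\text{ are $R$-marked})\le KA^{-R(1+2d)(1+d)n}.
\]
{\rm(M2)} $\P\big((0,s)\text{ is $R$-heavy for some }s\in[0,1]\big)
\le KA^{-R(1+2d)(2+d)}$.\\
It is mixing from below when $-\xi$ is mixing from above.
\end{definition}

\noindent
The basic case is $\zeta=\xi$, for $\xi$ bounded from below. If $\xi$ is bounded
from above, then $\zeta=0$ will do.

\subsubsection{Theorems: Finiteness and initial condition}

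\begin{theorem}{\rm\bf[Finiteness]}
\label{Tfin}
If $\xi$ is mixing from above, then there are $\gamma<\infty$ and an integrable
random variable $\bar Z$ such that, a.s.,
\begin{equation}
\label{growth}
u(0,t)\le\|u_0\|_\infty\,e^{\bar Z+\gamma(1+\kappa)t}
\qquad\forall\,t\ge0,\ \kappa\ge0.
\end{equation}
In particular, $\lambda_0(\kappa)<\infty$ for all $\kappa\in[0,\infty)$.
\end{theorem}

\begin{theorem}{\rm\bf[Initial condition]}
\label{Tini}
Let $\xi$ be mixing from above and from below, and let its law be invariant under
$t\mapsto-t$ or under $x\mapsto-x$. Then, for all $\kappa>0$ and all $u_0$,
$\frac1t\log u(0,t)\to\lambda_0(\kappa)$ a.s.\ and in $L^1(\P)$.
\end{theorem}

\noindent
For $\kappa=0$ one must require $u_0(0)>0$, and the claim is then the ergodic
theorem.

\subsubsection{Theorems: Dependence on $\kappa$}

\begin{theorem}{\rm\bf[Continuity]}
\label{Tcont}
Let $\xi$ be mixing from above and from below. Suppose that there are $t_0,n_0$
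and, for each $\delta>0$, a $\delta'>0$ such that
\begin{equation}
\label{reg}
\P\Big(\sum_{j=1}^n\int_{(j-1)T+1}^{jT}\xi(x_j,s)\,ds\ge\delta nT\Big)
\le e^{-\delta'nT}
\end{equation}
whenever $T\ge t_0$, $n\ge n_0$ and $\|x_1\|,\dots,\|x_n\|\le nT$. Then
$\lambda_0$ is continuous on $[0,\infty)$.
\end{theorem}

\begin{theorem}{\rm\bf[Not Lipschitz at $\kappa=0$]}
\label{Tlip}
Let $\mathbf e$ be a neighbor of $0$, and put
$W(t)=\E\big|\int_0^t[\xi(0,s)-\xi(\mathbf e,s)]\,ds\big|$. If
$W(t)/\log t\to\infty$ as $t\to\infty$, then $\lambda_0(\kappa)/\kappa\to\infty$ as
$\kappa\downarrow0$.
\end{theorem}

\subsection{Discussion}
\label{S1.4}

Theorems~\ref{Tfin}--\ref{Tlip} are proved in Sections~\ref{S2}--\ref{S5}. Here we
compare their hypotheses with those in the arXiv version of \cite{EdHM}.

\medskip\noindent
{\bf 1.} Finiteness is stated in \cite{EdHM} for
\emph{G\"artner-positive-hyper-mixing} fields. This means:
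\begin{itemize}
\item[(a1)] $\sup_{s\in[0,1]}\xi(0,s)$ has all positive exponential moments.
\item[(a2)] For some $b,c,C$, (M1) holds with $\zeta=\xi$ for arbitrarily large
$A$.
\item[(a3)] For some $C_0$, some $\alpha>(1+2d)(2+d)/d$ and all large $n$, the
average of $\xi(\cdot,s)$ over $[-n,n]^d\cap\Z^d$ reaches $C_0$ during $[0,1]$
with probability at most $(2n+1)^{-d\alpha}$.
\end{itemize}
We read these conditions as the proof in \cite{EdHM} does: the blocks cover all
times $s\ge0$, and (a3) is applied to the cubes $Q_R$ at the level $C$ of (a2),
which gives (M2). Indeed, $Q_R(0)$ fills a fraction $1-o(1)$ of a cube of odd side
length, so for $\xi$ bounded from below (a3) implies (M2) for every $C>C_0$. We do
not need (a1), and we need (a2) for one value of $A$ only.

\medskip\noindent
{\bf 2.} The proof in \cite[Section 3.4]{EdHM} uses that a high value of $\xi$ at
one site makes the surrounding block bad. This requires a lower bound on the
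field, since otherwise the sum over $Q_R$ may cancel. That is the reason for the
majorant $\zeta$ in Definition~\ref{mix}. One may take $\zeta=\xi^+$, or
$\zeta=\xi\one\{\xi\ge K\}$ as in \cite{EdHM2}. The distinction matters only when
$\xi$ is unbounded in both directions, and then it cannot be avoided:
Section~\ref{S6} gives a field such that $\xi$ and $-\xi$ satisfy (a1)--(a3)
literally, while the exponent is infinite. It also shows that the level $C$ in (a2)
cannot be left unrelated to (a3).

\medskip\noindent
{\bf 3.} The proofs in \cite{EdHM} of the other three theorems use the same step
for $\xi$ or $-\xi$, and we read their hypotheses in the same way. Then
Theorem~\ref{Tcont} assumes no more than \emph{G\"artner-regularity},
Theorem~\ref{Tini} dispenses with \emph{type-II G\"artner-mixing}, and
Theorem~\ref{Tlip} dispenses with the mixing part of \emph{G\"artner-volatility}.
We do not revisit uniqueness for \eqref{pam}, nor the verification of the
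hypotheses for particle systems.


\section{Finiteness of the quenched Lyapunov exponent}
\label{S2}

Section~\ref{S2.1} states a pathwise bound and deduces Theorem~\ref{Tfin} from it.
The bound is proved in three steps, in Sections~\ref{S2.2}--\ref{S2.4}.

\subsection{Strategy of the proof}
\label{S2.1}

A \emph{path} is a piecewise constant map $\Phi\colon[0,t]\to\Z^d$ with a finite
number $J(\Phi)$ of nearest-neighbor jumps. Its space-time length, measured from
the origin, is
\[
\ell(\Phi)=\|\Phi(0)\|+t+J(\Phi).
\]

\begin{proposition}
\label{key}
Let $\xi$ be mixing from above. For every $\delta>0$ there are a constant $N\ge1$
and an integrable random variable $Z\ge0$ such that a.s., for all $t\ge0$ and all
paths $\Phi$ on $[0,t]$,
\begin{equation}
\label{keybd}
\int_0^t\big(\xi(\Phi(s),s)-N\big)^+ds\le\delta\,\ell(\Phi)+Z.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tfin}]
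Let $\bar N,\bar Z$ correspond to $\delta=1$. The path in \eqref{FK} ends at $0$,
so $\ell(\Phi)\le t+2J$, where $J=J(\Phi)$ is Poisson with mean $2d\kappa t$. Since
$\one\{J\ge at\}\le e^{\beta(J-at)}$, we get, for all $a,\beta\ge0$,
\begin{equation}
\label{jumps}
E_0\Big(e^{\int_0^t\xi^+(\Phi(s),s)\,ds}\,\one\{J\ge at\}\Big)
\le\exp\Big\{\bar Z+t\big[\bar N+1-\beta a+2d\kappa(e^{\beta+2}-1)\big]\Big\}.
\end{equation}
Take $a=\beta=0$.
\end{proof}

To prove Proposition~\ref{key} we show that heavy points lie near marked indices
(Step 1), that a short route cannot visit many marked indices (Step 2), and then
sum over the scales (Step 3). We abbreviate
\[
D=d+1,\qquad L=A^R,\qquad\rho=L^{-D(2d+1)},\qquad r=2\,[2d(b+1)+c+1].
\]
Thus the bound in (M1) is $K\rho^n$, and $\tilde B_R(v)\cup\{A^Rv\}$ has diameter
at most $\frac12rA^R$. The symbol $\lesssim$ hides factors that depend only on $d$
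and on the constants and lower bounds in Definition~\ref{mix}. By (M2),
stationarity and a union bound, for large $R$ and all $w\in\R^D$,
\begin{equation}
\label{onept}
\P\big(\text{some $R$-heavy point is within distance $rA^{R+1}$ of $w$}\big)
\lesssim L^{D-(1+2d)(2+d)}=\rho L^{-d}.
\end{equation}

\subsection{Step 1: From heavy points to marked indices}
\label{S2.2}

Say that a space-time point $w$ is \emph{$R$-close} to an index $v$ when
$\|w-A^{R+1}v\|\le rA^{R+1}$.

\begin{lemma}
\label{climb}
A.s., for every $R_1\in\N$, every $R_1$-heavy point $w$ is $R$-close to an
$R$-marked index for some $R\ge R_1$.
\end{lemma}

\begin{proof}
Start with $w_{R_1}=w$, and suppose that $w_R=(y,s)$ is $R$-heavy. Put
$x(j)=\lfloor y(j)/A^R\rfloor+1$ and $k=\lfloor s/A^R\rfloor$. Because $c\ge1$,
both $B_R(x,k)$ and $B_R(x,k+1)$ are bad. Because $A\ge2$, one of them lies inside
some $B_{R+1}(v)$. Indeed, their spatial sides have length $2A^R\le A^{R+1}$, and
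their time intervals cannot both have a multiple of $A^{R+1}$ in the interior. Note
that $w_R\in\tilde B_{R+1}(v)$. If $B_{R+1}(v)$ is good, then $v$ is $R$-marked and
we stop. Otherwise $\tilde B_{R+1}(v)$ contains an $(R+1)$-heavy point $w_{R+1}$,
and we continue.

We have $\|w_{R+1}-w_R\|\le\frac12rA^{R+1}$, and hence $\|w_R-w\|\le rA^R$. If the
procedure never stops, then $\|w_R\|\le rA^{R+1}$ for all large $R$. By
\eqref{onept} and the Borel-Cantelli lemma, this is impossible outside a null set
that does not depend on $w$. At the scale where it stops,
$\|w-A^{R+1}v\|\le rA^R+\frac12rA^{R+1}\le rA^{R+1}$.
\end{proof}

\subsection{Step 2: Routes through marked indices}
\label{S2.3}

Put $\eps_R=L^{-d-1/8}$ and $v_0=0$, and define
\[
Y_R=\sup\Big\{m-\eps_R\sum_{i=1}^m\|v_i-v_{i-1}\|\Big\}\ge0,
\]
where the supremum is over $m\in\N_0$ and over distinct, equivalent, $R$-marked
$v_1,\dots,v_m$.

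\begin{lemma}
\label{route}
$\E Y_R\lesssim L^{-d-3/2}$ for large $R$.
\end{lemma}

\begin{proof}
Let $p_m$ be the supremum of the probability that $m$ given distinct equivalent
indices are all $R$-marked. Use $y\le e^y$, bound the supremum in $Y_R$ by a sum,
and sum freely over the increments $v_i-v_{i-1}$. This gives
\[
\E Y_R\le\sum_{m\ge1}\sigma^mp_m,\qquad
\sigma=\sum_{v\in\Z^D}e^{1-\eps_R\|v\|}\lesssim\eps_R^{-D}=L^{D(d+1/8)}.
\]
Each $R$-marked index has an $R$-heavy point that is $R$-close to it, so
$p_2\le p_1\lesssim\rho L^{-d}$ by \eqref{onept}. For $m\ge3$ we use
$p_m\le K\rho^{m-1}$, which is (M1). Since $\sigma\ge1$, and
$\sigma\rho\le L^{-d}\le\frac12$ for large $R$, we obtain
\[
\E Y_R\lesssim\sigma^2\rho\Big(L^{-d}+\sum_{j\ge1}(\sigma\rho)^j\Big)
\lesssim\sigma^2\rho L^{-d}\lesssim L^{-3D/4-d}\le L^{-d-3/2}.\qedhere
\]
\end{proof}

\subsection{Step 3: Proof of Proposition~\ref{key}}
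\label{S2.4}

\begin{proof}
Fix a path $\Phi$ on $[0,t]$. Let $\tau_R$ be the amount of time during which
$(\Phi(s),s)$ is $R$-close to some $R$-marked index. Let $v_1,\dots,v_m$ be the
$R$-marked indices of one equivalence class to which the path comes $R$-close,
listed in the order in which this happens. By the triangle inequality,
$\sum_i\|v_i-v_{i-1}\|\le A^{-R-1}\ell(\Phi)+2rm$, and so
\[
m\le Y_R+\eps_RA^{-R-1}\ell(\Phi)+2r\eps_R\,m.
\]
For large $R$ the last term is at most $m/2$. There are $a_1^da_2$ classes, and
each index accounts for a time at most $2rA^{R+1}$. Hence
\begin{equation}
\label{tau}
\tau_R\lesssim A^RY_R+\eps_R\,\ell(\Phi).
\end{equation}

Since $\zeta$ is bounded from below, there is a $C'>0$ such that, for all $R$,
every $w$ with $\zeta(w)>C'A^{Rd}$ is $R$-heavy. Fix a large $R_*$. If
$\zeta(w)>C'A^{R_*d}$, then $C'A^{R_1d}<\zeta(w)\le C'A^{(R_1+1)d}$ for some
$R_1\ge R_*$. Lemma~\ref{climb} provides an $R\ge R_1$ such that $w$ is $R$-close
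to an $R$-marked index, and for this $R$ we have $\zeta(w)\le C'A^{(R+1)d}$.
Therefore, by \eqref{tau},
\begin{align*}
\int_0^t\big(\zeta(\Phi(s),s)-C'A^{R_*d}\big)^+ds
&\le\sum_{R\ge R_*}C'A^{(R+1)d}\,\tau_R\\
&\lesssim\sum_{R\ge R_*}A^{R(d+1)}Y_R+\ell(\Phi)\sum_{R\ge R_*}A^{-R/8}.
\end{align*}
The first sum in the last line does not depend on $t$ or $\Phi$, and is integrable
by Lemma~\ref{route}. The second sum tends to zero as $R_*\to\infty$. Since
$\xi-\zeta$ is bounded from above, \eqref{keybd} follows.
\end{proof}

If $\xi$ is mixing from above and from below, then we may apply
Proposition~\ref{key} to $\xi$ and $-\xi$. For every $\delta>0$ this gives $N$ and
$Z$ such that a.s., for all $t$ and $\Phi$,
\begin{equation}
\label{two}
\int_0^t\big(|\xi(\Phi(s),s)|-N\big)^+ds\le\delta\,\ell(\Phi)+Z.
\end{equation}


\section{Initial condition}
\label{S3}

Section~\ref{S3.1} treats truncated fields and Section~\ref{S3.2} removes the
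truncation. Throughout, $\kappa>0$ and $\xi$ is as in Theorem~\ref{Tini}.

\subsection{Bounded fields}
\label{S3.1}

\begin{lemma}
\label{bdd}
Let $q=(\xi\wedge N)\vee(-N)$, and let $\Lambda$ be the exponent defined by
\eqref{lyap} with $q$ in place of $\xi$. For every $M>0$,
\[
\limsup_{t\to\infty}\frac1t\max_{\|x\|\le Mt}g^q\big((x,0),(0,t)\big)\le\Lambda
\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Write $g=g^q$. In time $\tau$ the walk follows a prescribed route of $n$ steps with
probability $e^{-2d\kappa\tau}(\kappa\tau)^n/n!$. If $V\ge\kappa$ and
$n\le V\tau$, then this is at least $e^{-2d\kappa\tau}(\kappa/V)^{V\tau}$. So, with
$\gamma_V=N+2d\kappa+V\log(V/\kappa)$,
\begin{equation}
\label{conn}
\big|g\big((x,s),(y,t)\big)\big|\le\gamma_V(t-s)
\qquad\text{if }\|y-x\|\le V(t-s).
\end{equation}

\medskip\noindent
{\bf 1.} We first fix a direction $v=(y,T)\in\Z^d\times\N$, as in \cite{DGRS}. Let
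$\theta_z$ be the shift of the field by $z$. By Kingman's theorem,
$\alpha_v=\lim_{n}\frac1ng(-nv,0)$ exists a.s.\ and in $L^1$, and is
$\theta_v$-invariant. For $z=(0,s)$ and an integer $k>|s|$,
\[
g(-(n+k)v,z-nv)+g(z-nv,z)+g(z,kv)\le g(-(n+k)v,kv).
\]
The first and third terms are bounded in $n$ by \eqref{conn}. Hence
$\alpha_v\circ\theta_z\le\alpha_v\circ\theta_{kv}=\alpha_v$. The two sides have the
same law, so they are a.s.\ equal, and $\alpha_v$ is constant by ergodicity. Next,
\[
g\big((0,-2nT),-nv\big)+g(-nv,0)\le g\big((0,-2nT),0\big).
\]
The terms on the left belong to the displacements $(-ny,nT)$ and $(ny,nT)$. The
walk is symmetric and reversible, so under either invariance of $\xi$ they have the
same law. Taking expectations we get $\alpha_v\le T\Lambda$.

\medskip\noindent
{\bf 2.} Fix $T\in\N$ and put $\eps=1/T$. Call $m\in\N_0$ \emph{$n_1$-regular} when
\[
g\big((0,m)-n(y,T),(0,m)\big)\le nT(\Lambda+\eps)
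\qquad\forall\,n\ge n_1,\ \|y\|\le MT.
\]
By Step 1, the events $F_{n_1}=\{0\text{ is $n_1$-regular}\}$ increase to an event
of probability one. By Birkhoff's theorem, the density of the $n_1$-regular
integers is the conditional probability of $F_{n_1}$ given the invariant
$\sigma$-field, which is a.s.\ positive on $F_{n_1}$. So a.s.\ there is an $n_1$
such that, for all large $t$, the interval $[t,t+\eps t]$ contains an
$n_1$-regular $m$.

Let $n$ be the least integer with $nT\ge m+\eps t$. For large $t$ we have
$n\ge n_1$ and $t\le nT\le t+3\eps t$. Given $\|x\|\le Mt$, obtain $y$ by rounding
the coordinates of $-Tx/t$ towards zero. Then $\|y\|\le MT$ and
\[
\|x+ny\|\le\big\|x+\tfrac tTy\big\|+\big(n-\tfrac tT\big)\|y\|\le(d+3M)\eps t.
\]
Thus \eqref{conn} applies, with $V=\kappa+d+3M$, to the passages from
$(-ny,m-nT)$ to $(x,0)$ and from $(0,t)$ to $(0,m)$. Together they last
$nT-t\le3\eps t$. By superadditivity and the regularity of $m$,
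\[
g\big((x,0),(0,t)\big)\le nT(\Lambda+\eps)+3\gamma_V\eps t.
\]
Since $V$ does not depend on $T$, we conclude by letting $t\to\infty$ and then
$T\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{Tini}}
\label{S3.2}

\begin{proof}
Write $\lambda=\lambda_0(\kappa)$. By \eqref{jumps} with $\beta=1$, there is an $M$
such that, for any field below $\xi^+$, the paths with $J\ge Mt$ have total weight
at most $e^{\bar Z+\lambda t}$. Fix $\delta>0$, take $N,Z$ from \eqref{two}, let $q$
be as in Lemma~\ref{bdd}, and put $\eta=\delta(1+2M)$. We have $\xi,q\le\xi^+$ and
$|\xi-q|=(|\xi|-N)^+$. So on the paths with $J<Mt$, exchanging $\xi$ and $q$
changes the integral by at most $Z+\eta t$. Consequently,
\begin{align*}
e^{g^q((0,0),(0,t))}
&\le e^{\bar Z+\lambda t}+e^{Z+\eta t}\,e^{g^\xi((0,0),(0,t))},\\
u(0,t)/\|u_0\|_\infty
&\le e^{\bar Z+\lambda t}+e^{Z+\eta t}\sum_{\|x\|\le Mt}e^{g^q((x,0),(0,t))}.
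\end{align*}
The first line gives $\Lambda\le\lambda+\eta$. The second line and Lemma~\ref{bdd}
then give $\limsup_{t}\frac1t\log u(0,t)\le\lambda+2\eta$ a.s. Let
$\delta\downarrow0$.

For the lower bound, pick $x$ with $u_0(x)>0$. For $t\ge1$,
\begin{equation}
\label{low}
\log u(0,t)\ge\log u_0(x)+g^\xi\big((x,0),(0,1)\big)+g^\xi\big((0,1),(0,t)\big).
\end{equation}
The middle term has an integrable negative part, as is seen by prescribing the
route from $x$ to $0$. The last term divided by $t$ tends to $\lambda$ a.s. This
proves a.s.\ convergence. Finally, \eqref{growth} bounds $\frac1t\log u(0,t)$,
$t\ge1$, from above by an integrable random variable, while \eqref{low} and
\eqref{rest} bound it from below by a uniformly integrable family. Hence the
convergence also holds in $L^1$.
\end{proof}


\section{Continuity at $\kappa=0$}
\label{S4}

\begin{proof}[Proof of Theorem~\ref{Tcont}]
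Take $u_0=\delta_0$. Expanding \eqref{FK} in the number of jumps shows that
$e^{2d\kappa t}u(0,t)$ is a power series in $\kappa$ with non-negative
coefficients. So $\lambda_0(\kappa)+2d\kappa$ is a convex function of $\log\kappa$.
Being finite, it is continuous on $(0,\infty)$. As
$\lambda_0(\kappa)\ge-2d\kappa$, it remains to show that
$\limsup_{\kappa\downarrow0}\lambda_0(\kappa)\le0$. This takes three steps.

\medskip\noindent
{\bf 1.} Fix $\delta\in(0,1)$, and take $N,Z$ from \eqref{two} and $\delta'$ from
\eqref{reg}. Put $\Gamma=\sum_{x\in\Z^d}e^{1-\|x\|}$, choose
$T\ge\max\{t_0,N/\delta\}$ with $e^{\delta'T}>\Gamma$, and write
$I_j=[(j-1)T+1,jT)$. There are at most $\Gamma^n$ sequences $0=x_0,x_1,\dots,x_n$
with $\sum_j\|x_j-x_{j-1}\|\le n$. By \eqref{reg} and the Borel-Cantelli lemma,
a.s.\ for large $n$ all of them satisfy
$\sum_j\int_{I_j}\xi(x_j,s)\,ds\le\delta nT$.

\medskip\noindent
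{\bf 2.} Let $\Phi$ be a path on $[0,nT]$ with $\Phi(0)=0$ and
$J(\Phi)\le\delta n/N$. Step 1 applies to $x_j=\Phi((j-1)T+1)$. Let $\Psi$ be a path
from $0$, with at most $n$ jumps, that equals $x_j$ on $I_j$ for each $j$. Remove
from $[0,nT]$ those $I_j$ on which $\Phi$ is constant. The remaining set $S$ has
measure $|S|\le n+TJ(\Phi)\le2\delta nT/N$. Since $\ell(\Phi),\ell(\Psi)\le2nT$,
we get from \eqref{two} that
\begin{align*}
\int_0^{nT}\xi(\Phi(s),s)\,ds
&\le\sum_{j=1}^n\int_{I_j}\xi(x_j,s)\,ds
+\int_S\big(|\xi(\Phi(s),s)|+|\xi(\Psi(s),s)|\big)\,ds\\
&\le\delta nT+2\big(N|S|+2\delta nT+Z\big)\le9\delta nT+2Z.
\end{align*}

\medskip\noindent
{\bf 3.} For the other paths use \eqref{jumps} with $t=nT$, $a=\delta/(NT)$ and
$\beta=(\bar N+2)/a$. They contribute at most $e^{\bar Z}$ as soon as
$2d\kappa(e^{\beta+2}-1)\le1$. For such $\kappa$ and large $n$ we thus have
$u(0,nT)\le e^{9\delta nT+2Z}+e^{\bar Z}$, and so $\lambda_0(\kappa)\le9\delta$.
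\end{proof}


\section{No Lipschitz continuity at $\kappa=0$}
\label{S5}

\begin{proof}[Proof of Theorem~\ref{Tlip}]
Let $0<\kappa<\frac12$, $T=1/\kappa$ and $I(x)=\int_1^{T-1}\xi(x,s)\,ds$. Choose
$x\in\{0,\mathbf e\}$ with the larger $I(x)$. Keep only the paths from $0$ to $0$
that stay in $\{0,\mathbf e\}$ and sit at $x$ during $[1,T-1]$. They have
probability at least $\kappa^2e^{-2d\kappa T}$. During the first and the last unit
of time, bound the field from below by $-|\xi(0,s)|-|\xi(\mathbf e,s)|$. Since
$\xi$ is centered, $\E\max\{I(0),I(\mathbf e)\}=\frac12W(T-2)$. Hence, by
\eqref{lyap},
\[
\frac{\lambda_0(\kappa)}{\kappa}\ge\E\,g^\xi\big((0,0),(0,T)\big)
\ge\tfrac12W(T-2)-2\log T-2d-4\,\E|\xi(0,0)|.
\]
The right-hand side tends to infinity as $\kappa\downarrow0$.
\end{proof}


\section{An example}
\label{S6}

This section justifies the reading of the hypotheses in Section~\ref{S1.4}. It is
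not used in the proofs above.

\begin{proposition}
In $d=1$ there is a centered stationary field $\xi$, ergodic in space and in time,
such that $\xi$ and $-\xi$ satisfy {\rm(a1)--(a3)} with $C>C_0$, while
$\lambda_0(1)=\infty$.
\end{proposition}

\begin{proof}
{\bf 1.} Let $\pi$ be the law on $\N$ with $\pi_k\propto e^{-k^2}$, and let
$T_k\ge4$ be numbers to be chosen. Let $h(x,\cdot)$, $x\in\Z$, be independent
stationary Markov chains that stay at $k$ for an exponential time with mean $T_k$,
and are then resampled with weights $\pi_j/T_j$, $j\in\N$. Their stationary law is
$\pi$, and they visit $k$ during $[0,1]$ with probability at most
$\pi_k+\pi_k/T_k\le2\pi_k$. Put
\[
H_i(x,t)=\max_{z\in2\Z+i}\,[h(x+z,t)-|z|]\quad(i=0,1),\qquad
H=H_0\vee H_1,\qquad\xi=H_0-H_1.
\]
As a factor of $h$, the field $\xi$ is stationary and ergodic in space and in time.
Since $H_0,H_1\ge0$, we have $|\xi|\le H$. Bounding the maximum over $z$ by a sum
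shows that $\sup_{s\in[0,1]}H(0,s)$ has all exponential moments. This gives (a1).

Next, $|H_i(x,t)-H_{1-i}(x+1,t)|\le1$, so that $|\xi(x,t)+\xi(x+1,t)|\le2$. Thus
the average of $\pm\xi(\cdot,t)$ over $n$ consecutive sites starting at $x$ is at
most $1$ for even $n$, and at most $1+H(x,t)/n$ for odd $n$. Centering changes
these averages by $|\E\xi(0,0)|\le1$. Hence the centered field and its negative
satisfy (a3) with $C_0=3$. They satisfy (a2) with $C=4$, because for even $A$ no
block is bad.

\medskip\noindent
{\bf 2.} Take $\kappa=1$, fix $k$ and put $T=T_k$. Let $U$ be the first positive
even site with $h(U,0)=k$. Keep only the paths that go straight from $0$ to $U$
during $[0,1]$, rest there, and go straight back during $[T-1,T]$. They have
probability $e^{-2T}/(U!)^2$. By the Cauchy-Schwarz inequality, the expectation of
$2\log U!$ plus the expected loss in the integral during the two trips is at most
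\[
c_k=2\,\E\log U!+2\sum_{x\ge0}\P(U\ge x)^{1/2}\,\big(\E H(0,0)^2\big)^{1/2}<\infty.
\]
Neither $c_k$ nor $\E H(0,0)$ depends on the numbers $T_j$. The chain at $U$ stays
at $k$ up to time $T$ with probability at least $1/e$, and the chains at the odd
sites are independent of $U$. So $\E\xi(U,s)\ge k/e-\E H(0,0)$ for $s\in[0,T]$.
With $T_k=\max\{4,c_k\}$, \eqref{lyap} gives
\[
\lambda_0(1)\ge\frac{k}{2e}-\E H(0,0)-3\qquad\forall\,k\in\N.
\]
Hence $\lambda_0(1)=\infty$, and centering does not affect this.
\end{proof}

The same argument shows that the field $h\ge1$ has an infinite exponent. It
satisfies (a1), it satisfies (a3) for large $C_0$ by the exponential Chebyshev
inequality, and it satisfies (a2) with $C=0$ because then no block is good. So the
levels in (a2) and (a3) do have to be linked.


\begin{thebibliography}{99}

\bibitem{AT}
S.N.\ Armstrong and H.V.\ Tran,
Stochastic homogenization of viscous Hamilton-Jacobi equations and applications,
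Anal.\ PDE 7 (2014) 1969--2007.

\bibitem{BSV}
J.\ Baslingker, D.\ Spivak and B.\ Vir\'ag,
Sharp integral condition for linear growth of greedy lattice animals,
preprint 2026, arXiv:2611.24341.

\bibitem{DGRS}
A.\ Drewitz, J.\ G\"artner, A.F.\ Ram\'irez and R.\ Sun,
Survival probability of a random walk among a Poisson system of moving traps,
in: \emph{Probability in Complex Physical Systems},
Springer Proceedings in Mathematics 11, Springer, Berlin, 2012, pp.\ 119--158.

\bibitem{EdHM}
D.\ Erhard, F.\ den Hollander and G.\ Maillard,
The parabolic Anderson model in a dynamic random environment: basic properties of
the quenched Lyapunov exponent,
Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ 50 (2014) 1231--1275,
arXiv:1208.0330.

\bibitem{EdHM2}
D.\ Erhard, F.\ den Hollander and G.\ Maillard,
The parabolic Anderson model in a dynamic random environment: space-time
ergodicity for the quenched Lyapunov exponent,
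Probab.\ Theory Relat.\ Fields 162 (2015) 1--46, arXiv:1304.2274.

\bibitem{GdHM}
J.\ G\"artner, F.\ den Hollander and G.\ Maillard,
Quenched Lyapunov exponent for the parabolic Anderson model in a dynamic random
environment, in: \emph{Probability in Complex Physical Systems},
Springer Proceedings in Mathematics 11, Springer, Berlin, 2012, pp.\ 159--193.

\bibitem{GM}
J.-B.\ Gou\'er\'e and R.\ Marchand,
Continuous first-passage percolation and continuous greedy paths model: linear
growth, Ann.\ Appl.\ Probab.\ 18 (2008) 2300--2319.

\bibitem{KS}
H.\ Kesten and V.\ Sidoravicius,
Branching random walk with catalysts,
Electron.\ J.\ Probab.\ 8 (2003) 1--51.

\bibitem{K73}
J.F.C.\ Kingman,
Subadditive ergodic theory,
Ann.\ Probab.\ 1 (1973) 883--909.

\bibitem{M}
J.B.\ Martin,
Linear growth for greedy lattice animals,
Stoch.\ Proc.\ Appl.\ 98 (2002) 43--66.

\end{thebibliography}
\end{document}
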